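\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand\wpn{{\mathop{\rm wpn}}}
\newcommand\Forb{{\mathop{\rm Forb}}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cP{{\mathcal P}}

\title{No algorithm decides for which $H$ a typical $H$-free graph has a witnessing partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A bipartition of a graph proves that it has no triangle, and almost every triangle-free graph has one. Witnessing partitions play the same role for an arbitrary forbidden induced subgraph $H$. Almost every $H$-free graph has such a partition when $H$ is a clique, a cycle or a tree, but this fails for some $H$, and Reed has asked for which $H$ it holds. We show that this question is undecidable: neither the graphs $H$ for which it holds nor those for which it fails form a recursively enumerable set. We also show that no algorithm can tell which of two given graphs is avoided by more $n$-vertex graphs, for large $n$. Both results come from a construction which turns finitely defined families of sparse graphs into a single graph $H$. We determine the structure of typical $H$-free graphs for this $H$, with no exceptional vertices.
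\end{abstract}

\section{An Overview}

A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. For a family $\cF$ of graphs, $\cF^n$ is the set of its members with vertex set $V_n=\{1,\dots,n\}$, and $\Forb_H$ is the family of $H$-free graphs. A property holds for {\em almost every} $H$-free graph if the proportion of $\Forb_H^n$ having it tends to $1$.

Erd\H os, Kleitman and Rothschild \cite{EKR} proved that almost every triangle-free graph is bipartite, and Kolaitis, Pr\"omel and Rothschild \cite{KPR} extended this to all cliques. Pr\"omel and Steger \cite{PS91,PS92} described the typical $C_4$-free and $C_5$-free graphs. Balogh and Butterfield \cite{BB} treated the critical graphs, which include the longer odd cycles. The remaining cycles were handled by Reed \cite{R} and, for long even cycles, independently by Kim, K\"uhn, Osthus and Townsend \cite{KKOT}. Trees were handled by Reed and Yuditsky \cite{RY}. All these results have the same form, which we now recall from \cite{R}.

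The {\em witnessing partition number} $\wpn(H)$ is the largest $r$ such that, for some $s$, the graph $H$ cannot be partitioned into $s$ stable sets and $r-s$ cliques. A sequence $(\cF_1,\dots,\cF_r)$ of hereditary families {\em certifies} a partition $(X_1,\dots,X_r)$ of a graph $G$ if $G[X_i]\in\cF_i$ for all $i$. It is a {\em witnessing sequence} if it certifies no partition of $H$, in which case every graph with a certified partition is $H$-free. It is {\em proper} if each $\cF_i$ contains all cliques or all stable sets. We call $G$ {\em good} if it has a partition certified by a proper witnessing sequence of length $\wpn(H)$. As noted in \cite{R}, we may assume that each $\cF_i$ is defined by forbidding induced subgraphs of $H$; such sequences are there called really canonical. In particular, we can test whether a given graph is good.

We say that {\em the characterization holds for $H$} if almost every $H$-free graph is good. Reed and Scott conjectured that it holds for all $H$, and Norin and Yuditsky \cite{NY2} gave counterexamples. Reed showed that it is always nearly true.

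\begin{theorem}[{\cite[Theorem 24]{R}}]\label{reed}
If $\wpn(H)\ge2$ then there is a $\gamma>0$ such that almost every graph in $\Forb_H^n$ can be made good by deleting at most $n^{1-\gamma}$ vertices.
\end{theorem}

He asked for which $H$ no deletion is needed. Our main result is that there is no effective answer.

\begin{theorem}\label{main}
There is an algorithm which, given a Turing machine $M$, constructs graphs $H_1$ and $H_2$ with the following property. If $M$ halts, then almost every $H_1$-free graph is good and almost no $H_2$-free graph is good. If $M$ does not halt, then the same is true with $H_1$ and $H_2$ interchanged.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Neither the set of graphs for which the characterization holds nor its complement is recursively enumerable.
\item[(b)] There is no computable $f$ such that, whenever the characterization holds for $H$, at least half of $\Forb_H^n$ is good for all $n\ge f(|H|)$.
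\item[(c)] If ZFC proves only true arithmetical statements, then for some $H$ it neither proves nor refutes that the characterization holds for $H$.
\end{enumerate}
\end{corollary}

The companion problem is to count $H$-free graphs. Pr\"omel and Steger \cite{PS3} showed that $\wpn(H)$ determines the quadratic term of $\log|\Forb_H^n|$, and Alon, Balogh, Bollob\'as and Morris \cite{ABBM} bounded the error by $n^{2-\epsilon}$. We show that no effective formula can be accurate to within a factor $2^{o(n)}$.

\begin{theorem}\label{count}
There is an algorithm which, given a Turing machine $M$, constructs graphs $H$ and $H'$ with $\wpn(H)=\wpn(H')$ such that $|\Forb_H^n|/|\Forb_{H'}^n|$ tends to infinity exponentially fast if $M$ halts, and to zero exponentially fast otherwise.
\end{theorem}

We deduce these results from a structure theorem, whose statement needs some definitions. A hereditary family is {\em $p$-local} if a graph belongs to it whenever all its induced subgraphs on at most $p$ vertices do. Such a family is given to an algorithm by $p$ and the list of its members on at most $p$ vertices. A graph $F$ is {\em $\delta$-loose} for $\cF$ if it is edgeless, or if some member of $\cF$ arises from $F$ by adding a vertex with at least $\delta|F|$ neighbours. For $p\ge2$, a pair $(\cF,\cB)$ is {\em $p$-admissible} if $\cB\subseteq\cF$, both families are $p$-local and closed under adding isolated vertices, and
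\begin{enumerate}
\item[(A1)] no member of $\cF$ contains $K_{p,p}$ as a subgraph, induced or not;
\item[(A2)] for each $\delta>0$, the number of $\delta$-loose graphs on $V_n$ is $2^{-\omega(n)}|\cF^n|$.
\end{enumerate}
We allow $\cB=\emptyset$. Note that $|\cF^n|$ is nondecreasing, and is $2^{\omega(n)}$ by (A2). Given such a pair, a partition $(X_0,\dots,X_q)$ of a graph $G$ is {\em legal} if
\begin{enumerate}
\item[(L1)] $G[X_0]\in\cF$;
\item[(L2)] each of $X_1,\dots,X_q$ spans at most one edge, and the ends of no two of these edges form a $K_4$;
\item[(L3)] if one of $X_1,\dots,X_q$ spans an edge, then $G[X_0]\in\cB$.
\end{enumerate}
Parts may be empty, so legality passes to induced subgraphs.

\begin{theorem}\label{real}
From a $p$-admissible pair $(\cF,\cB)$ we can compute an integer $r_0$ and, for each prime $r\ge r_0$, a graph $H$ with $\wpn(H)=r$ such that:
\begin{enumerate}
\item[(a)] every graph with a legal partition into $r$ parts is $H$-free, and almost every $H$-free graph has such a partition;
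\item[(b)] if $|\cB^n|\le2^{-\Omega(n)}|\cF^n|$, then almost every $H$-free graph can be partitioned into a member of $\cF$ and $r-1$ stable sets, and is good;
\item[(c)] if $|\cB^n|=\Omega(|\cF^n|)$, then almost no $H$-free graph is good.
\end{enumerate}
\end{theorem}

So the truth of the characterization can be made to depend on which of two families is larger. In Section \ref{families} we build two families for which this depends on whether $M$ halts. Here we use the undecidability theorem behind the disproof of the Aldous--Lyons conjecture \cite{BCLV,BCV}. In Section \ref{graph} we construct $H$, and in the remaining sections we analyse the $H$-free graphs. Our graphs $H$ are very large. We do not settle the question for natural restricted classes, such as triangle-free $H$, or for random $H$.

Several ideas come from earlier work. Norin and Yuditsky \cite{NY2} built graphs $H$ with a prescribed list of partitions, by a random construction. The reason for the failure in Theorem \ref{real}(c), namely two single edges whose mutual position is restricted, is also theirs. Their structure theorems \cite{NY1} assume that the family is apex-free or has very slow excess growth, and so do not apply here. Our cheap sets are an entropy version of the atypical sets of \cite{R}, and Claim \ref{pairs} follows the codegree argument given there. Claim \ref{heavy} is in the spirit of \cite{ABBM,BBS}. Encoding permutations by simple graphs is standard; see \cite{LTV} for a recent use with \cite{BCLV}. Other undecidability results are known for homomorphism densities \cite{HN}, sparse graph limits \cite{Cs}, hypergraph Tur\'an problems \cite{LL}, and asymptotic probabilities conditioned on a first-order sentence \cite{GHK}.

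Finally, we fix some notation. We write $\log$ for $\log_2$ and $\beta$ for the binary entropy function. The {\em trace} of a vertex $x$ on a set $T$ is $N(x)\cap T$. Given a partition $\cP$, an edge is {\em internal} if it lies within a part, and $m(\cP)$ is the number of {\em cross pairs}, that is, pairs of vertices in different parts. We always take $n$ to be large.

\section{The Relevant Families and Their Growth Rate}\label{families}

\subsection{Subcubic Graphs from Turing Machines}

An {\em action} is a tuple $\sigma=(\sigma_1,\dots,\sigma_d)$ of permutations of a finite nonempty set of {\em points}. A {\em test} consists of $d$, a finite set $W$ of words in $d$ letters and their inverses, and a family $\mathcal W$ of subsets of $W$. A point {\em passes} if the set of words of $W$ which fix it belongs to $\mathcal W$, and otherwise {\em fails}.

The next result is the hardness of approximating the sofic value of a subgroup test. It is due to Bowen, Chapman, Lubotzky and Vidick \cite{BCLV}, together with the main theorem of \cite{BCV}. Their tests choose one of finitely many challenges at random. We simply ask a point to pass all those of positive probability.

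\begin{theorem}\label{bclv}
There is an algorithm which, given a Turing machine $M$, outputs a test and a rational $\lambda\in(0,1)$ such that the following holds. If $M$ halts, there are actions in which the proportion of failing points is arbitrarily small. If not, this proportion is at least $\lambda$ in every action.
\end{theorem}

A {\em base family} is a family of triangle-free graphs of maximum degree at most three which contains $K_1$, is closed under subgraphs and disjoint unions, and is $p$-local for some $p$. For a base family $\cM$ let
$$\rho(\cM)=\sup_{\Gamma\in\cM}\frac{|V(\Gamma)|+|E(\Gamma)|}{|V(\Gamma)|}\le\frac52 .$$
The numerator counts the nonempty cliques of $\Gamma$.

\begin{claim}\label{base}
From $M$ we can compute an integer $N\ge1$ and base families $\cM_1,\cM_2$ such that $\rho(\cM_1)-\rho(\cM_2)$ is at least $\frac1{2N}$ if $M$ halts, and at most $-\frac1{2N}$ otherwise.
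\end{claim}

\begin{proof}
Take the test from Theorem \ref{bclv}. We may assume $d\ge2$. Given an action $\sigma$, form a cubic multigraph on the pairs $(x,i)$, where $x$ is a point and $1\le i\le2d$. Join $(x,i)$ to $(x,i+1)$ by an edge labelled $i$, reading $2d+1$ as $1$. For $j\le d$, join $(x,j)$ to $(\sigma_jx,d+j)$ by an edge labelled $2d+j$. A {\em bead} is $K_{3,3}$ minus an edge. Replace each edge labelled $a$ by a string of $a$ beads, each entered and left at its two vertices of degree two. This gives a cubic triangle-free graph $E(\sigma)$. We call $(x,1)$ the {\em base vertex} of $x$.

The edges of $E(\sigma)$ which lie in $4$-cycles are exactly the edges of beads. So the labels can be read off locally, and the labels at $(x,i)$ determine $i$. Hence we can compute an $R_0$ with two properties. Every vertex is within distance $R_0$ of a base vertex. Moreover, there is an isomorphism-invariant rule which determines from the $R_0$-ball about a vertex whether it is the base vertex of a point $x$, and if so locates in that ball the base vertices of the points $\sigma_j^{\pm1}x$.

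Let $\ell\ge1$ bound the length of the words in $W$, and let $R=(\ell+2)R_0$. A rooted graph is {\em approved} if it is the $R$-ball about a vertex of some $E(\sigma)$ which is not the base vertex of a failing point. The approved graphs can be listed. Indeed, the ball and the verdict on its root involve a computably bounded set of points, and the partial injections induced on this set extend to permutations of it.

Call a vertex {\em deep} if all vertices within distance $R$ of it have degree three. Let $\cM_1$ consist of the triangle-free graphs of maximum degree at most three in which the $R$-ball about every deep vertex is approved. A vertex which is deep in a subgraph is deep in the whole graph, and has the same $R$-ball in both. It follows that $\cM_1$ is a base family, and we can compute its description. Deleting the base vertices of the failing points from $E(\sigma)$ gives a member of $\cM_1$. So $\rho(\cM_1)=5/2$ if $M$ halts.

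Suppose $M$ does not halt, and let $\Gamma\in\cM_1$ have $m$ vertices, $t$ of which have degree less than three. Call a vertex {\em near} if it is within distance $2R$ of one of these $t$ vertices. There are at most $Qt$ near vertices, where $Q=3^{2R+1}$. Let $X$ be the set of deep vertices which the rule declares to be base vertices. The rule defines $d$ partial maps on $X$. They are injective, since within an approved ball the rule for $\sigma_j^{-1}$ undoes the rule for $\sigma_j$. Extend them to permutations of $X$.

If $x\in X$ is not near, then the walks from $x$ along the words of $W$ stay in $X$ and agree with the walks in its approved ball. So $x$ passes, and hence $\lambda|X|\le Qt$. Every vertex which is not near is within distance $R_0$ of $X$, so $m\le Qt+Q|X|\le2Q^2t/\lambda$. Since $|E(\Gamma)|\le(3m-t)/2$, we get $\rho(\cM_1)\le\frac52-\xi$, where $\xi=\lambda/(4Q^2)$.

Now take an even $N\ge4/\xi$. Let $\cM_2$ consist of the triangle-free graphs of maximum degree at most three whose components have at most $N$ vertices and are not cubic. This is a base family with $\rho(\cM_2)\le\frac52-\frac1{2N}$. The ladder on $N$ vertices shows that $\rho(\cM_2)\ge\frac52-\frac2N\ge\frac52-\frac\xi2$. The claim follows.
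\end{proof}

\subsection{Growth Rate and Structure}

We next turn a difference in $\rho$ into a difference in growth rate. In the family we define, about $n/\ln n$ vertices carry a graph of $\cM$, and each other vertex chooses $K$ of its cliques.

Fix $K\ge12$. A vertex is {\em big} if it has $K+1$ pairwise nonadjacent neighbours, and {\em small} otherwise. Let $\cF_K(\cM)$ consist of the $K_4$-free graphs in which the big vertices induce a member of $\cM$, and the neighbourhood of each big vertex contains no matching with four edges.

A vertex which is big in an induced subgraph is big in the whole graph, and $K+1$ neighbours witness this. So $\cF_K(\cM)$ is hereditary and $p$-local for a computable $p$. It is closed under adding isolated vertices. The neighbourhood of a small vertex is triangle-free with no stable set of size $K+1$, so small vertices have degree at most $\Delta=K(K+1)$. As big vertices have at most three big neighbours, (A1) holds for all $p>\Delta$.

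\begin{claim}\label{growth}
Let $\cF=\cF_K(\cM)$ and $\rho=\rho(\cM)$. Then
$$\ln|\cF^n|=Kn\ln\frac n{\ln n}+(K\ln\rho-K-\ln K!+\theta_n)\,n,$$
where $-o(1)\le\theta_n\le4+o(1)$. Moreover, for each $\delta>0$, at most $2^{O(n)}n^{(K-\delta)n}$ graphs in $\cF^n$ have a vertex of degree at least $\delta n$.
\end{claim}

\begin{proof}
For the lower bound, take $\Gamma_0\in\cM$ with $\rho_0|\Gamma_0|$ nonempty cliques. Cover $m=n/\ln n+O(1)$ fixed vertices by disjoint copies of $\Gamma_0$. Join each other vertex to $K$ nonempty cliques lying in distinct copies. These other vertices are small, and all the resulting graphs are in $\cF$. There are $\big((1-o(1))(\rho_0m)^K/K!\big)^{n-m}$ of them. Since $m\ln m=n+o(n)$ and $\rho_0$ can be arbitrarily close to $\rho$, the lower bound follows.

For the upper bound we specify $G\in\cF^n$ in four steps. We write $C$ for constants depending only on $K$.

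First we choose the set $B$ of big vertices and $G[B]$. If $|B|=m$, there are at most $\binom nmn^{3m}$ choices.

Second, we choose the trace on $B$ of each small vertex $v$. Let $a_v$ be its stability number. A set with stability number $a$ has at most $a$ components, and if it has exactly $a$ then they are all cliques. Also, $G[B]$ has at most $Cm$ connected sets of size at most $\Delta$. So the number of possible traces with $a_v=a$ is at most $N_a$, where $N_0=1$ and $N_a=(\rho m)^a/a!+C(m+1)^{a-1}$ for $a\ge1$.

Third, we choose the edges between small vertices which have a common big neighbour. The small neighbours of a big vertex $z$ span at most $6\Delta$ edges, as six of them cover these edges. This gives at most $(\deg z+1)^{12\Delta}$ choices for each $z$. The degrees of the big vertices sum to at most $(\Delta+3)n$, so by the AM--GM inequality there are at most $(en/m)^{Cm}$ choices in all.

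Fourth, we choose the {\em remaining} edges between small vertices. The vertices joined to $v$ by remaining edges are nonadjacent to all big neighbours of $v$, so they have stability number at most $w_v=K-a_v$. In particular, the remaining edges lie in the set $U$ of small vertices with $w_v\ge1$. Let $w=\sum_{v\in U}w_v$ and $\kappa=1/(\Delta+1)$. As $G[U]$ is $(\Delta+1)$-colourable, it has a stable set $I$ with $\sum_{v\in I}w_v\ge\kappa w$. We specify $I$, in at most $2^w$ ways, and then add the vertices of $U-I$ one at a time. For each such $v$, consider the earlier vertices joined to it by remaining edges. We specify a maximal stable set among them, in at most $(2n)^{w_v}$ ways. Each of the others is adjacent to this stable set by an edge already specified, so there are at most $2^{\Delta w_v}$ ways to specify them. Thus this step has at most $(Cn^{1-\kappa})^w$ choices.

Altogether, reading $(en/m)^{Cm}$ as $1$ when $m=0$,
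\begin{equation}\label{sum}
|\cF^n|\le\sum_{m=0}^n\Big(\frac{en}m\Big)^{Cm}n^{3m}\,\Sigma_m^{\,n-m},\qquad\mbox{where }\ \Sigma_m=\sum_{a=0}^KN_a(Cn^{1-\kappa})^{K-a}.
\end{equation}
If $m\le n^{1-\kappa/2}$, the corresponding term is at most $n^{(K-K\kappa/2+o(1))n}$. If $m\ge n/\sqrt{\ln n}$, it is at most $2^{O(n)}n^{Kn-(K-3)m}$. Both are negligible compared with the lower bound. For the other values of $m$ we have $\Sigma_m=(1+o(1))(\rho m)^K/K!$ and $m\ln(en/m)=o(n)$. Writing $m=xn/\ln n$, the natural logarithm of the term is
$$Kn\ln\frac n{\ln n}+\big(K\ln\rho-\ln K!+K\ln x-(K-3)x+o(1)\big)n .$$
The maximum of $K\ln x-(K-3)x$ is $K\ln\frac K{K-3}-K\le4-K$. This proves the upper bound.

Finally, suppose $z$ has degree at least $\delta n$. Then $z$ is big, and we can specify $z$ and $N(z)$ in $2^{O(n)}$ ways. For each of the at least $\delta n-3$ small neighbours $v$ of $z$, one component of the trace of $v$ on $B$ contains $z$. So there are only $O(n^{a-1})$ traces with $a_v=a$, and $v$ contributes a factor $O(n^{K-1})$ in place of $\Sigma_m=O(n^K)$. This gives the last assertion.
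\end{proof}

\begin{corollary}\label{race}
From $M$ we can compute $p$ and families $\cA_1,\cA_2$ such that the pairs $(\cA_1\cup\cA_2,\cA_i)$ and $(\cA_i,\emptyset)$ are $p$-admissible for $i=1,2$, and $|\cA_1^n|/|\cA_2^n|$ is at least $2^{\Omega(n)}$ if $M$ halts and at most $2^{-\Omega(n)}$ otherwise.
\end{corollary}

\begin{proof}
Apply Claim \ref{base}, and let $K=25N$ and $\cA_i=\cF_K(\cM_i)$. Then $K\ln\rho(\cM_1)$ and $K\ln\rho(\cM_2)$ differ by at least $5$, so Claim \ref{growth} gives the bounds on the ratio. It also shows that $|\cA_i^n|=n^{(K-o(1))n}$, and that at most $n^{(K-\delta/3)n}$ graphs on $V_n$ are $\delta$-loose for $\cA_1$ or for $\cA_2$. This gives (A2). A union of two $p'$-local families is $2p'$-local, so we can compute a suitable $p$.
\end{proof}

\section{The Forbidden Graph and Its Witnessing Sequences}\label{graph}

From now on we fix a $p$-admissible pair $(\cF,\cB)$. A matching is {\em large} if it has $p+1$ edges. A {\em template} is a graph $J$ on at most $10p$ vertices, with a partition $(J_0,J_1,J_2)$ of $V(J)$ and a set $D\subseteq V(J)$, which is of one of the following kinds:
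\begin{enumerate}
\item[(T1)] $J_0=D=V(J)$ and $|J|=p+1$;
\item[(T2)] $J_0$ and $J_1$ both span large matchings;
\item[(T3)] $J_0$ spans a large matching, $(J_0,J_1,J_2)$ is not legal, and $J[J_0\cup\{u\}]\notin\cF$ for every $u\in J_1\cup J_2$.
\end{enumerate}
Note that (T2) and (T3) put no restriction on $D$. Number the templates $1,\dots,t$, up to isomorphism. Let
$$\tau=t+1+10p,\qquad k=3p^2\tau^2,\qquad r_0=(4t+k)(t+1)^2k^2+1 .$$
Let $r\ge r_0$ be prime and put $q=r-1$.

The vertex set of $H$ is $\{1,\dots,k\}\times\mathbb Z_r$, and its {\em rows} are the sets $\{x\}\times\mathbb Z_r$. For $0\le i\le t$ and $y\in\mathbb Z_r$, the set $\{(x,y+ix):1\le x\le k\}$ is the {\em line} with {\em slope} $i$ and {\em intercept} $y$. The $r$ lines of each slope partition the vertices, and two lines share at most one vertex.

Two lines are {\em far} if no line meets both. Each line is far from all but at most $(t+1)^2k^2$ lines. So we can greedily choose the following lines to be pairwise far: $k$ {\em special} lines of slope $0$, and three special lines and one {\em spare} line of each slope $i\ge1$.

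We start by making two vertices adjacent if and only if no line contains both. We then make two kinds of changes.
\begin{itemize}
\item We add all edges inside the special lines of slope $0$.
\item For each $i\ge1$, we place the sets $J_0,J_1,J_2$ of the $i$th template on the three special lines of slope $i$, one set on each, with no two vertices of $J$ in the same row. We change the adjacencies among these vertices so that they induce $J$. We join each vertex of $D$ to all the vertices of its special line which are not in $J$.
\end{itemize}
The result is $H$. As the chosen lines are far, the changes do not interfere with one another, and every nonedge lies in a line or in a placed template. This gives the following.

\begin{observation}\label{obs}
\begin{enumerate}
\item[(a)] Each row is a clique, and so is the union of the special lines of slope $0$. Lines which are not special are stable.
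\item[(b)] If $J$ is the $i$th template, the lines of slope $i$ partition $H-J$ into $r$ stable sets. The vertices of the spare line of slope $i$ are adjacent to all of $J$.
\item[(c)] A vertex outside a line has at most $\tau$ nonneighbours on it.
\end{enumerate}
\end{observation}

\begin{claim}\label{rigid}
$H$ has no legal partition into $r$ parts.
\end{claim}

\begin{proof}
We first consider a set $Y$ of at least $2p^2\tau^2$ vertices which contains no $K_{p,p}$. Some line $L$ contains at least $p(\tau+1)$ vertices of $Y$. For otherwise each vertex has fewer than $(t+1)p(\tau+1)+10p\le p\tau(\tau+1)$ nonneighbours in $Y$, and then any $p$ vertices of $Y$ have $p$ common neighbours in $Y$. By Observation \ref{obs}(c), $|Y-L|<p$. Moreover, each vertex of $Y-L$ has at least two neighbours in $Y$. So if $Y$ spans at most one edge, then $Y\subseteq L$.

Now suppose $(Y_0,\dots,Y_q)$ is a legal partition of $H$. By (A1) and the above, $|Y_0|<k+p$ and $|Y_j|\le k$ for $j\ge1$. Since $|H|=kr$, every part has more than $k-p\ge2p^2\tau^2$ vertices. So there are lines $L_0,\dots,L_q$ with $|Y_0-L_0|<p$ and $Y_j\subseteq L_j$ for $j\ge1$.

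These $r$ lines miss fewer than $p$ vertices. As $k\ge p(t+1)$, they cover $t+1$ consecutive rows. Each line has one vertex in each row, so each of these rows is partitioned by the lines. Let $I_i$ be the set of intercepts of those $L_j$ with slope $i$. Let $\zeta=e^{2\pi\sqrt{-1}/r}$ and $f_i=\sum_{y\in I_i}\zeta^y$. For $t+1$ consecutive values of $x$ we have
$$\sum_{i=0}^tf_i\,\zeta^{ix}=\sum_{y\in\mathbb Z_r}\zeta^y=0 .$$
This is a nonsingular Vandermonde system, so every $f_i$ is zero. As $r$ is prime, each $I_i$ is empty or equals $\mathbb Z_r$. Thus $L_0,\dots,L_q$ are exactly the lines of one slope $i$. Consequently $L_0\subseteq Y_0$, and $|L_j-Y_j|<p$ for all $j$.

If $i=0$, then some $L_j$ is a clique and $Y_j$ contains $K_{p,p}$, which is impossible. So consider the $i$th template $J$. No $L_j$ with $j\ge1$ spans a large matching, since $Y_j$ would then span two edges. The special line containing $J_0$ does span one, so it is $L_0$, and $J$ is not of kind (T2). It is not of kind (T1), since $L_0$ would then contain $K_{p,p}$. So it is of kind (T3). By (L1), no vertex of $J_1\cup J_2$ is in $Y_0$. Hence our partition induces the illegal partition $(J_0,J_1,J_2)$ on $J$, a contradiction.
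\end{proof}

\begin{claim}\label{seq}
We have $\wpn(H)=r$. There is a $p'$ such that every family in a proper witnessing sequence of length $r$ contains all stable sets, and contains no graph with a $K_{p',p'}$ subgraph.
\end{claim}

\begin{proof}
By Claim \ref{rigid}, $H$ is not $r$-colourable. By Observation \ref{obs}(a), it can be partitioned into $k$ cliques, and also into one clique and $r-k$ stable sets. So for every $s<r$ it can be partitioned into $s$ stable sets and $r-s$ cliques. The edgeless template of kind (T1) gives a partition of $H$ into an induced $K_{p+1,k-p-1}$ and $q$ stable sets, so $H$ is $(r+1)$-colourable. Thus $\wpn(H)=r$.

These partitions show that no family in a proper witnessing sequence contains all cliques, so each contains all stable sets. They then show that no family contains $K_{|H|}$ or $K_{p+1,k-p-1}$. Ramsey's theorem now gives $p'$.
\end{proof}

\section{A First Partition}

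Put $\epsilon=1/\log n$. A partition $\cP=(X_0,\dots,X_q)$ of $V_n$ is {\em balanced} if $\big||X_j|-n/r\big|\le\epsilon n$ for all $j$. The {\em internal degree} of a vertex is its number of neighbours in its own part.

\begin{claim}\label{tame}
There is a $\gamma>0$ such that almost every graph in $\Forb_H^n$ has a balanced partition for which:
\begin{enumerate}
\item[(P1)] there are at most $n^{2-\gamma}$ internal edges;
\item[(P2)] every vertex has at least as many neighbours in each other part as in its own;
\item[(P3)] between any two sets of size at least $\epsilon n$ lying in different parts, the edge density is between $1/3$ and $2/3$.
\end{enumerate}
Moreover, almost no graph in $\Forb_H^n$ has an unbalanced partition certified by a proper witnessing sequence of length $r$.
\end{claim}

We call a balanced partition satisfying (P1)--(P3) {\em tame}.

\begin{proof}
By Claim \ref{seq} and the K\H ov\'ari--S\'os--Tur\'an theorem, a certified partition has $O(n^{2-1/p'})$ internal edges. So, for small $\gamma$, certified partitions satisfy (P1), and by Theorem \ref{reed} almost every $H$-free graph has a partition satisfying (P1). One with fewest internal edges also satisfies (P2).

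There are $2^{o(\epsilon^2n^2)}$ ways to choose a partition and internal edges satisfying (P1). We have
$$m(\cP)=\frac{qn^2}{2r}-\frac12\sum_j\Big(|X_j|-\frac nr\Big)^2,$$
and the $r$-colourable graphs show that $|\Forb_H^n|\ge2^{qn^2/(2r)-r}$. So the graphs with an unbalanced partition satisfying (P1) are negligible. By the Chernoff bound, (P3) fails for a proportion at most $4^n2^{-\Omega(\epsilon^2n^2)}$ of the choices of edges between the parts, so these graphs are also negligible.
\end{proof}

\begin{claim}\label{embed}
Fix $\delta>0$, and let $G$ have a tame partition. Suppose that $G[T]$ is identified with an induced subgraph of $H$, and that $H-T$ is partitioned into stable sets $S_0,\dots,S_q$. Suppose that for each $j$ and each $w\in S_j$, at least $\delta n$ vertices of $X_j$ have the same trace on $T$ as $w$. Then $G$ is not $H$-free.
\end{claim}

\begin{proof}
We embed the vertices of $H-T$ one at a time, keeping a set of $\Omega(n)$ candidates for each. Initially the candidates for $w\in S_j$ are the vertices of $X_j-T$ with the correct trace. By (P1) and (P3), all but $o(n)$ of the candidates for the next vertex have internal degree at most $\epsilon n$, and are adjacent to between a quarter and three quarters of each candidate set in another part. Choose one of these, and discard it and all candidates with the wrong adjacency to it.
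\end{proof}

We apply this with $G[T]$ a template. The stable sets come from Observation \ref{obs}(b), and we are free to assign the $r$ lines to the $r$ parts in any order.

\section{A Stronger Partition}

Throughout this section $G$ is $H$-free and $\cP=(X_0,\dots,X_q)$ is a tame partition of $G$.

\subsection{Cheap Sets}

Choose $c\in(0,1/2)$ so that, for $a\le10p$, any distribution on the subsets of an $a$-element set with entropy at least $a-2c$ gives each subset probability at least $2^{-a-1}$. Choose $\eta>0$ with
$$10p\,\beta(2r\eta)\le c\qquad\mbox{and}\qquad10p\,\eta\le2^{-10p-3}/r .$$
A further constant $b\ge10p$ will be fixed in Claim \ref{exact}.

For a set $T$ of vertices, let $h_j(T)$ be the entropy of the trace on $T$ of a uniformly random vertex of $X_j$, and let $h(T)=\sum_jh_j(T)$. Each $h_j$ is subadditive and $h_j(T)\le|T|$. If $v$ has fewer than $\eta n$ neighbours, or fewer than $\eta n$ nonneighbours, in $X_j$, then $h_j(\{v\})\le\beta(2r\eta)$. We call $T$ {\em cheap} if
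$$1\le|T|\le b\qquad\mbox{and}\qquad h(T)\le q|T|-c .$$
For comparison, a set with no internal edges at its vertices and random edges to the other parts has $h(T)\approx q|T|$.

For the rest of this section, $A$ is a set of at most $\epsilon n$ vertices which meets every cheap set. A vertex is {\em light} if it is not in $A$ and its internal degree is less than $\eta n$.

\begin{claim}\label{light}
Let $T$ be a set of at most $10p$ light vertices. For each $j$, every subset of $T-X_j$ is the trace on $T$ of at least $\eta n$ vertices of $X_j$. Consequently, no sets $J_0,J_1,J_2$ of light vertices, lying in three different parts, form a template with $D=\emptyset$.
\end{claim}

\begin{proof}
We have $h_j(T)\le h_j(T-X_j)+|T\cap X_j|\,\beta(2r\eta)$ and $\sum_j|T-X_j|=q|T|$. As $T$ is not cheap,
$$\sum_j\big(|T-X_j|-h_j(T-X_j)\big)\le2c .$$
Every term is nonnegative. So each subset of $T-X_j$ is the trace on $T-X_j$ of at least $2^{-10p-2}n/r$ vertices of $X_j$. At most $10p\eta n$ of them have a neighbour in $T\cap X_j$, and the first assertion follows. For the second, assign each special line to the part containing the corresponding set $J_a$, and apply Claim \ref{embed}.
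\end{proof}

\begin{claim}\label{heavy}
For each $\alpha>0$ there are constants $a(\alpha)$ and $C(\alpha)$ such that, if $b\ge a(\alpha)$, then fewer than $C(\alpha)$ vertices outside $A$ have internal degree at least $\alpha n$.
\end{claim}

\begin{proof}
Choose $a=a(\alpha)$ with $a\alpha\ge2(p+1)$ and $a>5+2(p+1)\log a$. Then choose $\delta>0$ sufficiently small in terms of $a$, $\alpha$ and $r$. Colour each $(p+1)$-set $S$ of the vertices in question by the set of indices $j$ for which some subset of $S$ is the trace on $S$ of fewer than $\delta n$ vertices of $X_j$. If the claim fails for a suitable Ramsey number $C(\alpha)$, there is a set $T$ of $a$ such vertices whose $(p+1)$-subsets all have the same colour.

Suppose this colour is contained in $\{j\}$ for some $j$. By (P2), each vertex of $T$ has at least $\alpha n$ neighbours in $X_j$. So at least $\alpha n/2$ vertices of $X_j$ have more than $p$ neighbours in $T$. Hence some $(p+1)$-set $S\subseteq T$ has at least $2^{-a-1}\alpha n\ge\delta n$ common neighbours in $X_j$. View $G[S]$ as a template of kind (T1), and assign the line containing it to $X_j$. Then Claim \ref{embed} gives a copy of $H$, a contradiction.

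So the colour contains two indices. Let $j$ be either of them. For each $(p+1)$-subset of $T$, choose a trace which fewer than $\delta n$ vertices of $X_j$ have, and set these vertices aside. The traces on $T$ of the other vertices of $X_j$ shatter no $(p+1)$-set. By the Sauer--Shelah lemma there are at most $a^{p+1}$ such traces. At most $2^a\delta n\le|X_j|/a$ vertices were set aside, so $h_j(T)\le2+(p+1)\log a$. Thus
$$h(T)\le(r-2)a+4+2(p+1)\log a<qa-1 .$$
So $T$ is cheap and disjoint from $A$, a contradiction.
\end{proof}

\subsection{Obtaining a Legal Partition}

\begin{claim}\label{exact}
There are constants $b$ and $C^*$ such that, after reordering the parts, one of the following holds.
\begin{enumerate}
\item[(i)] The partition which $\cP$ induces on $G-A$ is legal.
\item[(ii)] After deleting $A$ and at most $C^*$ further vertices, $X_1,\dots,X_q$ are stable and $X_0$ induces an $(\eta/2)$-loose graph.
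\end{enumerate}
\end{claim}

\begin{proof}
Choose an integer $L\ge3/(c\eta)$, and then $\eta'\in(0,\eta)$ with $10pL\,\beta(2r\eta')\le1$. Let $b=\max(a(\eta'),10pL+1)$ and $C^*=C(\eta')+2pr+10pL$. Suppose that (ii) fails for every ordering of the parts.

Let $Z$ be the set of vertices outside $A$ with internal degree at least $\eta'n$, so $|Z|<C(\eta')$. Put $X_j'=X_j-A-Z$. By Claim \ref{light} and (T2), at most one $X'_j$ spans a large matching. Reorder so that $X_1',\dots,X_q'$ do not. Each of these can be made stable by deleting at most $2p$ vertices. Since (ii) fails and $\cF$ is $p$-local, every set $Y$ of at most $10pL$ vertices satisfies:
\begin{enumerate}
\item[$(*)$] $X_0'-Y$ spans a large matching. Also, if $v\notin X_0'$ has at least $\eta n$ neighbours in $X_0$, then there is a set $S\subseteq X_0'-Y$ with $|S|\le p$ and $G[S\cup\{v\}]\notin\cF$.
\end{enumerate}

We first show that every vertex outside $A$ is light. Suppose $v\notin A$ is not. Then $v\in Z$, and by (P2) it has at least $\eta n$ neighbours in every part. By $(*)$ there are disjoint sets $S_1,\dots,S_L\subseteq X_0'$, each of size at most $3p+2$ and spanning a large matching, with $G[S_i\cup\{v\}]\notin\cF$.

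Write $h_j(S\mid v)=h_j(S\cup\{v\})-h_j(\{v\})$ for the conditional entropy, which is also subadditive in $S$. The set $T=\{v\}\cup S_1\cup\dots\cup S_L$ is not cheap, and $\sum_ih_0(S_i)\le1$ by the choice of $\eta'$. So
$$q+q\sum_i|S_i|-c<h(T)\le r+1+\sum_i\sum_{j\ge1}h_j(S_i\mid v).$$
Hence the nonnegative numbers $|S_i|-h_j(S_i\mid v)$, for $i\le L$ and $j\ge1$, sum to at most $3$. So some $S=S_i$ satisfies $|S|-h_j(S\mid v)\le3/L\le c\eta$ for all $j\ge1$.

Fix $j\ge1$, and let $U$ be the set of neighbours, or the set of nonneighbours, of $v$ in $X_j$. If $|U|\ge\eta n$, then the trace on $S$ of a random vertex of $U$ has entropy at least $|S|-c$. So every subset of $S$ is the trace of $\Omega(n)$ vertices of $U$. The set of neighbours is always this large. The set of nonneighbours is this large for all but at most one $j$, since otherwise $h(\{v\})\le r-2+2\beta(2r\eta)\le q-c$ and $\{v\}$ is cheap.

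At most $10p\eta'n$ vertices of $X_0$ have a neighbour in $S$. So for $D=\emptyset$ or for $D=\{v\}$, at least a third of $X_0$ has trace $D$ on $S\cup\{v\}$. With this $D$ and $J_0=S\cup\{v\}$, the graph $G[S\cup\{v\}]$ is a template of kind (T3). Assign the line containing it to $X_0$. Assign the spare line to the part $X_j$, $j\ge1$, in which $v$ has fewer than $\eta n$ nonneighbours, if there is one. Claim \ref{embed} gives a copy of $H$. This contradiction shows that every vertex outside $A$ is light.

Now suppose (i) fails. Then there is an illegal partition $(T_0,J_1,J_2)$ with $T_0\subseteq X_0-A$ and $|T_0|\le p$, where $J_1$ and $J_2$ lie in two other parts, avoid $A$, and have at most four vertices in total. By Claim \ref{light}, each $u\in J_1\cup J_2$ has at least $\eta n$ neighbours in $X_0$. So $(*)$ gives a set $S_u\subseteq X_0'$ of at most $p$ vertices with $G[S_u\cup\{u\}]\notin\cF$. Let $J_0$ be the union of $T_0$, the sets $S_u$, and the vertices of a large matching in $X_0'$. Then $J_0,J_1,J_2$ have at most $7p+6\le10p$ vertices in all, and form a template of kind (T3) with $D=\emptyset$. This contradicts Claim \ref{light}.
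\end{proof}

\section{Counting Graph-Partition Pairs}

For a balanced ordered partition $\cP=(X_0,\dots,X_q)$, let $g(\cP)$ be the number of graphs on $V_n$ for which $\cP$ is legal. Let $g_n$ be the sum of $g(\cP)$ over all such $\cP$. Writing $n_0=|X_0|$, we have
\begin{equation}\label{g}
|\cF^{n_0}|+\Omega(n^4)|\cB^{n_0}|\ \le\ 2^{-m(\cP)}g(\cP)\ \le\ |\cF^{n_0}|+n^{2q}|\cB^{n_0}| .
\end{equation}
For the second term on the left, put one edge in each of $X_1$ and $X_2$, and make one cross pair between their ends a nonedge. For the upper bound, note that at most $n^{2q}|\cB^{n_0}|2^{m(\cP)}$ of the graphs have an internal edge outside $X_0$.

\begin{claim}\label{pairs}
$g_n=O(|\Forb_H^n|)$.
\end{claim}

\begin{proof}
Fix $\cP$ and choose uniformly at random a graph for which it is legal. This graph is $H$-free by Claim \ref{rigid}. Deleting a vertex of degree at least $n/(100r)$ from a member of $\cF^{n_0}$ leaves a $\frac1{100r}$-loose graph. So by (A2) and (\ref{g}), with probability $1-o(1)$ all internal degrees are less than $n/(100r)$.

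Condition on such a choice of internal edges, and on the adjacencies among the ends of the internal edges outside $X_0$. The other cross pairs are then edges independently with probability $1/2$. By the Chernoff bound, with probability $1-o(1)$, any two vertices in the same part have at least $\frac{(r-1)n}{4r}-o(n)$ common neighbours, and any two in different parts have at most $\frac{(r-2)n}{4r}+\frac n{50r}+o(n)$. In this case the graph determines $\cP$ up to order. Hence $(1-o(1))g_n\le r!\,|\Forb_H^n|$.
\end{proof}

\begin{claim}\label{almost}
Almost every graph in $\Forb_H^n$ has a balanced legal partition. Hence $|\Forb_H^n|=\Theta(g_n)$.
\end{claim}

\begin{proof}
By Claim \ref{tame}, we need only consider $H$-free graphs $G$ with a tame partition $\cP$. Choose disjoint cheap sets greedily, stopping when no further one exists or when their union $A$ has at least $\epsilon n/2$ vertices. Then $|A|\le\epsilon n$.

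Fix $\cP$ and $A$. Let $a=|A|$, and let $m_A$ be the number of cross pairs meeting $A$, so $m_A\ge qan/r-O(\epsilon an)$. For a cheap set $T$, there are $n^{O(1)}$ ways to say how many vertices of each part have each trace on $T$. Given these numbers, there are at most
$$2^{\sum_j|X_j|h_j(T)}\le2^{(q|T|-c)n/r+O(\epsilon n)}$$
choices for the edges meeting $T$. There are at most $n^a$ ways to split $A$ into sets, and at least $a/b$ sets are used. So, with $c'=c/(2br)$, there are at most $2^{m_A-c'an}$ choices for all the edges meeting $A$.

The graphs with $a\ge\epsilon n/2$ are therefore negligible. Indeed, by (P1) their total number is at most $2^{qn^2/(2r)-c'\epsilon n^2/2+o(\epsilon^2n^2)}$.

In the other case $A$ meets every cheap set, and Claim \ref{exact} applies. As we shall sum over ordered partitions, we may assume that the parts are ordered as in that claim.

If (i) holds, there are at most $2^{-m_A}g(\cP)$ choices for $G-A$. This is because adding the vertices of $A$ to $G-A$, with no internal edges and with any edges on the $m_A$ cross pairs, gives a graph for which $\cP$ is legal. If (ii) holds, there are $2^{O(n)}$ choices for the further deleted vertices and their edges. So by (A2) and (\ref{g}) the number of choices for $G-A$ is at most
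$$2^{m(\cP)-m_A}\,2^{O(n)}\,2^{-\omega(n)}|\cF^{n_0}|=o\big(2^{-m_A}g(\cP)\big).$$

Thus, apart from the graphs with $A=\emptyset$ satisfying (i), the number of graphs which arise from $\cP$ is at most
$$\Big(o(1)+2\sum_{a\ge1}n^a2^{-c'an}\Big)g(\cP)=o(g(\cP)),$$
uniformly in $\cP$. Summing over $\cP$ and applying Claim \ref{pairs} completes the proof.
\end{proof}

\section{Typical $H$-free Graphs}

\begin{proof}[Proof of Theorem \ref{real}]
The construction in Section \ref{graph} is effective, and $\wpn(H)=r$ by Claim \ref{seq}. Part (a) follows from Claims \ref{rigid} and \ref{almost}.

Under the hypothesis of (b), only $o(g_n)$ of the pairs counted by $g_n$ have an internal edge outside $X_0$. So, by Claim \ref{almost}, almost every $H$-free graph can be partitioned into a member of $\cF$ and $q$ stable sets. By Claim \ref{rigid}, the family $\cF$ together with $q$ copies of the family of stable sets is a witnessing sequence. It is proper, since $\cF$ contains all stable sets. This proves (b).

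For (c), let $G$ be good and let $\cP$ be a certified partition. By Claim \ref{tame} we may assume that $\cP$ is balanced. We claim:
\begin{enumerate}
\item[$(**)$] there are no sets $J_0,J_1,J_2$, lying in three different parts, which form a template of kind (T2) or (T3) for {\em some} choice of the edges between them.
\end{enumerate}
Suppose there are. By Claim \ref{seq}, the parts have bounded clique number. So, by the pigeonhole principle and Ramsey's theorem, the part containing $J_a$ has a stable set of $k$ vertices outside $J_a$ which all have the same trace $D_a$ on $J_a$. Consider the template with $D=D_0\cup D_1\cup D_2$. Each of its three special lines induces in $H$ a graph which is an induced subgraph of the corresponding part. The other lines of the same slope are stable, and every family in the sequence contains all stable sets. So the sequence certifies a partition of $H$, which is impossible. This proves $(**)$.

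By $(**)$ and (T2), we may order the parts so that none of $X_1,\dots,X_q$ spans a large matching. There are then $2^{O(n)}$ choices for the edges inside these parts. If $X_0$ spans no large matching, or induces a $1$-loose graph, then by (A2) there are $o(|\cF^{n_0}|)$ choices for all the internal edges.

Otherwise $G[X_0]\in\cF$, by $(**)$ and (T3) with $J_1=J_2=\emptyset$. Also, since $G[X_0]$ is not $1$-loose, there is a set $J_0\subseteq X_0$ of at most $3p+2$ vertices which spans a large matching, and such that adding to $G[J_0]$ a vertex adjacent to all of it gives a graph not in $\cF$. Suppose $X_1,\dots,X_q$ span two edges in total. Group the ends of these edges by part into $J_1$ and $J_2$, and make all cross pairs in $J_0\cup J_1\cup J_2$ edges. This violates (L2) and gives a template of kind (T3), contrary to $(**)$. So $X_1,\dots,X_q$ span at most one edge in total.

Hence $\cP$ accounts for $O(n^2)2^{m(\cP)}|\cF^{n_0}|$ good graphs. By (\ref{g}) and the hypothesis of (c), this is $O(g(\cP)/n^2)$. Summing over $\cP$ and applying Claim \ref{pairs} proves (c).
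\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cA_1$ and $\cA_2$ from Corollary \ref{race}, and let $\cF=\cA_1\cup\cA_2$. Let $H_1$ and $H_2$ be the graphs which Theorem \ref{real} gives for $(\cF,\cA_2)$ and $(\cF,\cA_1)$ respectively. If $M$ halts, then $|\cA_2^n|\le2^{-\Omega(n)}|\cF^n|$ and $|\cA_1^n|=(1-o(1))|\cF^n|$. So part (b) of Theorem \ref{real} applies to $H_1$ and part (c) applies to $H_2$. If $M$ does not halt, the roles are interchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The machines which do not halt cannot be recursively enumerated. Now $M$ fails to halt if and only if the characterization holds for $H_2$, and if and only if it fails for $H_1$. This gives (a). If the function $f$ in (b) existed, then $M$ would fail to halt exactly when fewer than half of the graphs in $\Forb_{H_1}^n$ are good for some $n\ge f(|H_1|)$. We could search for such an $n$, which is again impossible. Finally, the statement that the characterization holds for a given $H$ is arithmetical. If ZFC settled each such statement correctly, a search through its proofs would decide them all, contrary to (a).
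\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $H$ and $H'$ be the graphs which Theorem \ref{real} gives for $(\cA_1,\emptyset)$ and $(\cA_2,\emptyset)$, using the same prime $r$. By (\ref{g}) and Claim \ref{almost},
$$|\Forb_H^n|=\Theta\Big(\sum_{\cP}2^{m(\cP)}\,\big|\cA_1^{|X_0|}\big|\Big),\qquad|\Forb_{H'}^n|=\Theta\Big(\sum_{\cP}2^{m(\cP)}\,\big|\cA_2^{|X_0|}\big|\Big),$$
where both sums are over the balanced partitions of $V_n$ into $r$ parts. Since $|X_0|\ge n/(2r)$, Corollary \ref{race} compares the two sums term by term and gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as and R. Morris, The structure of almost all graphs in a hereditary property, {\em J. Combin. Theory Ser. B} 101 (2011), 85--110.
\bibitem{BBS} J. Balogh, B. Bollob\'as and M. Simonovits, The typical structure of graphs without given excluded subgraphs, {\em Random Structures Algorithms} 34 (2009), 305--318.
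\bibitem{BB} J. Balogh and J. Butterfield, Excluding induced subgraphs: critical graphs, {\em Random Structures Algorithms} 38 (2011), 100--120.
\bibitem{BCLV} L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, The Aldous--Lyons Conjecture I: Subgroup Tests, arXiv:2408.00110.
\bibitem{BCV} L. Bowen, M. Chapman and T. Vidick, The Aldous--Lyons Conjecture II: Undecidability, arXiv:2501.00173.
\bibitem{Cs} E. Cs\'oka, An undecidability result on limits of sparse graphs, arXiv:1108.4995.
\bibitem{EKR} P. Erd\H os, D. J. Kleitman and B. L. Rothschild, Asymptotic enumeration of $K_n$-free graphs, in {\em Colloquio Internazionale sulle Teorie Combinatorie}, vol. II, Rome, 1976, 19--27.
\bibitem{GHK} A. J. Grove, J. Y. Halpern and D. Koller, Asymptotic conditional probabilities: the non-unary case, {\em J. Symbolic Logic} 61 (1996), 250--276.
\bibitem{HN} H. Hatami and S. Norine, Undecidability of linear inequalities in graph homomorphism densities, {\em J. Amer. Math. Soc.} 24 (2011), 547--565.
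\bibitem{KKOT} J. Kim, D. K\"uhn, D. Osthus and T. Townsend, Forbidding induced even cycles in a graph: typical structure and counting, {\em J. Combin. Theory Ser. B} 131 (2018), 170--219.
\bibitem{KPR} Ph. G. Kolaitis, H. J. Pr\"omel and B. L. Rothschild, $K_{l+1}$-free graphs: asymptotic structure and a 0--1 law, {\em Trans. Amer. Math. Soc.} 303 (1987), 637--671.
\bibitem{LL} H. Li and X. Liu, Turing universality, computability, and incompleteness in hypergraph Tur\'an theory, arXiv:2609.04295.
\bibitem{LTV} C. Lyons, G. Terlov and Z. Vidny\'anszky, The ineffectiveness of the regularity lemma for bounded degree graphs, arXiv:2505.06215.
\bibitem{NY1} S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. I. Apex-free families, arXiv:2007.00686.
\bibitem{NY2} S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. II. Exotic examples, arXiv:2007.00688.
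\bibitem{PS91} H. J. Pr\"omel and A. Steger, Excluding induced subgraphs: quadrilaterals, {\em Random Structures Algorithms} 2 (1991), 55--71.
\bibitem{PS92} H. J. Pr\"omel and A. Steger, Almost all Berge graphs are perfect, {\em Combin. Probab. Comput.} 1 (1992), 53--79.
\bibitem{PS3} H. J. Pr\"omel and A. Steger, Excluding induced subgraphs III: a general asymptotic, {\em Random Structures Algorithms} 3 (1992), 19--31.
\bibitem{R} B. Reed, The global structure of a typical graph without $H$ as an induced subgraph when $H$ is a cycle, arXiv:2506.03544.
\bibitem{RY} B. Reed and Y. Yuditsky, Typical $T$-free graphs, arXiv:2506.01067.
\end{thebibliography}

\end{document}
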